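\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\hh}{\operatorname{HH}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary uniqueness proof for DGAs with polynomial homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bay{\i}nd{\i}r proved that, up to quasi-isomorphism, exactly one differential graded algebra over $\Z$ has homology $\fp[x]$, $|x|=2p-2$, and a non-formal Postnikov section in degree $|x|$. He proved the same for the truncations $\fp[x]/(x^m)$. We give a short, self-contained proof that uses only explicit chain complexes. It works for all positive even $|x|$, the generality later reached by Bay{\i}nd{\i}r and Land. The only homology calculation is a change of basis in a free algebra.
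\end{abstract}

\maketitle

\section{Introduction}

The homology ring of a differential graded algebra over $\Z$ (a DGA) need not determine it, even when that ring is very small. Dugger and Shipley \cite{DS} found exactly two DGAs with homology $\fp[x]/(x^2)$ for each positive even $|x|$. Dwyer, Greenlees and Iyengar \cite{DGI} treated $|x|=-1$. They showed that the problem for $|x|<-1$ is equivalent to classifying DGAs with homology $\fp[y]$, $|y|>0$, and left this open.

Recall that a DGA is \textbf{formal} if a zig-zag of quasi-isomorphisms joins it to a DGA whose differential is zero. We write $X[r]$ for the $r$ Postnikov section of $X$, and we read $\fp[x]/(x^\infty)$ as $\fp[x]$. Our purpose is to give an elementary proof of the following theorem.

\begin{theorem}\label{thm main}
Let $p$ be a prime, let $n\geq 1$ and let $2\leq m\leq\infty$. Up to quasi-isomorphism, exactly one DGA $X$ satisfies both of the following conditions:
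\begin{enumerate}
\item $H_*X\cong\fp[x]/(x^m)$ as graded rings, where $|x|=2n$;
\item $X[2n]$ is not formal.
\end{enumerate}
\end{theorem}

The case $n=p-1$ is the main theorem of Bay{\i}nd{\i}r \cite[Theorem 1.8]{B}. His proof classifies Postnikov extensions one stage at a time. It uses a topological equivalence from \cite{DS} and B\"okstedt's differentials for $\mathrm{THH}(\fp)$, and it treats $p=2$ separately.

The closest earlier work is that of Bay{\i}nd{\i}r and Land \cite{BL}, whose Theorem D is the case $m=\infty$ for all $n$. They build a DGA $S^p_{2n}$ with homology $\fp[x]$ by attaching cells of odd dimension. They then prove that maps out of it detect the non-formality of Postnikov sections, for truncated polynomial homology as well. Their treatment takes place in the $\infty$-category of DGAs. It draws on the homology of $\Omega\mathbb{CP}^n$ for the study of $S^p_{2n}$, and on centralizers and Hochschild cohomology for formality statements.

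We also map in from a DGA with odd cells, and the credit for that strategy belongs to \cite{BL}. Our contribution is to prove each of its ingredients directly, in a few lines. We work with the free algebra
\[A=\Z\langle a_1,\dots,a_n\rangle,\qquad |a_k|=2k-1,\qquad da_1=p,\qquad da_k=\sum_{i+j=k}a_ia_j\quad(k\geq2)\]
and its cycle $q=a_1a_n+a_2a_{n-1}+\dots+a_na_1$. There are three steps.
\begin{itemize}
\item As a chain complex, $A$ is the direct sum of $\Z\xrightarrow{p}\Z$, an acyclic complex, and the shifted copy $qA$ of itself. Hence $H_*A=\fp[q]$.
\item A map from $A$ to a DGA concentrated in even degrees kills every $a_k$, and so kills $q$. Hence $A[2n]$ is not formal.
\item Every $X$ satisfying (1) receives a map from $A$. If the image of $q$ is not a boundary, this map identifies $X$ with $A$ or with a Postnikov section of $A$. If it is a boundary, two explicit quasi-isomorphisms show that $X[2n]$ is formal.
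\end{itemize}
The proof needs no ring spectra, spectral sequences, loop spaces, Hochschild cohomology or $k$-invariants, and it quotes no result from the papers above. In particular the classification of Dugger and Shipley in even degrees, which is an input in \cite{B}, comes out as the case $m=2$.

The same model gives the Hochschild homology.

\begin{theorem}\label{thm hh}
For the DGA $X$ of Theorem \ref{thm main} with $m=\infty$, there is an isomorphism of graded vector spaces
\[\hh^{\Z}_*(X,\fp)\cong\fp[\mu]/(\mu^{n+1}),\qquad|\mu|=2.\]
\end{theorem}

For $n=p-1$ this is \cite[Theorem 1.9]{B}. The results of \cite{B} on $E_2$ DGAs are independent of these two theorems, and we do not discuss them.

\begin{example}
For $n=1$, the DGA $A$ is $\Z[a_1]$ with $da_1=p$. This example is due to Patchkoria and also occurs in work of Land and Tamme; see \cite{DFP} and \cite[Section 1.1]{BL}. For $p=3$, the DGA with homology $\mathbb{F}_3[x]$ obtained in \cite{B} as the limit of an infinite tower is quasi-isomorphic to
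\[\Z\langle a_1,a_2\rangle,\qquad da_1=3,\qquad da_2=a_1^2.\]
\end{example}

\begin{remark}
The formula for the differential is classical. With $0$ in place of $p$, it is Adams' cobar construction \cite{Adams} on the coalgebra $H_*(\mathbb{CP}^n)$. That model and its cycle $q$ appear, for instance, among the examples in \cite{Hol}.
\end{remark}

\textbf{Organization.} Section \ref{sec postnikov} fixes a chain-level model for Postnikov sections. Section \ref{sec free} introduces $A$ and studies maps out of it. Theorems \ref{thm main} and \ref{thm hh} are proved in Section \ref{sec classification}. The homology of $A$ is computed in Section \ref{sec homology}, which depends only on Construction \ref{cons A}.

\textbf{Notation.} DGAs are associative, unital and $\Z$-graded. The differential lowers degree by one and satisfies $d(uv)=(du)v+(-1)^{|u|}u\,dv$. A map of DGAs is always a strict homomorphism. The prime $p$ and the integer $n\geq1$ are fixed throughout.

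\section{Postnikov sections of DGAs}\label{sec postnikov}

Let $X$ be a DGA with no homology in negative degrees. The elements of positive degree and the cycles of degree $0$ span a sub-DGA, whose inclusion is a natural quasi-isomorphism. We may therefore replace $X$ by this sub-DGA and assume that $X$ is non-negatively graded.

For such an $X$ and $r\geq0$, the subgroup $dX_{r+1}\oplus X_{>r}$ is a two-sided ideal closed under $d$. The \textbf{$r$ Postnikov section} of $X$ is the quotient DGA
\[X[r]=X/(dX_{r+1}\oplus X_{>r}).\]
The map $X\to X[r]$ is an isomorphism on homology in degrees at most $r$. The DGA $X[r]$ is zero above degree $r$, so its group of $r$-cycles is $H_rX$. The construction is functorial and preserves quasi-isomorphisms.

This agrees with the usual description of a Postnikov section by its homology. Indeed, suppose that a map $X\to P$ of non-negatively graded DGAs is an isomorphism on $H_i$ for $i\leq r$, and that $H_iP=0$ for $i>r$. Then $X[r]\to P[r]\leftarrow P$ are quasi-isomorphisms.

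\section{A free DGA with polynomial homology}\label{sec free}

\begin{construction}\label{cons A}
Let $A=\Z\langle a_1,\dots,a_n\rangle$ be the free associative graded ring on generators of degrees $|a_k|=2k-1$. Define elements $q_k$ of degree $2k-2$ by
\[q_1=p,\qquad q_k=\sum_{i+j=k}a_ia_j\quad(2\leq k\leq n+1),\]
where all summation indices are positive. Let $d$ be the derivation of degree $-1$ with $da_k=q_k$ for $1\leq k\leq n$. Then $dq_1=0$, and for $2\leq k\leq n+1$ we have
\[dq_k=\sum_{i+j=k}q_ia_j-\sum_{i+j=k}a_iq_j=0,\]
since both sums equal $pa_{k-1}+\sum_{i+j+l=k}a_ia_ja_l$. Thus the derivation $d^2$ vanishes on the generators, and $A$ is a DGA. We put $q=q_{n+1}$, a cycle of degree $2n$.
\end{construction}

The following proposition is proved in Section \ref{sec homology}.

\begin{proposition}\label{prop homology}
The ring $H_*A$ is the polynomial algebra over $\fp$ on the class of $q$.
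\end{proposition}

Maps $f\colon A\to X$ can be built one generator at a time. Suppose that $f$ is defined on the sub-DGA generated by $a_1,\dots,a_{k-1}$. This sub-DGA contains $q_k$, so $f(q_k)$ is a cycle of $X$. To extend $f$ over $a_k$ is to choose an element of $X_{2k-1}$ with boundary $f(q_k)$.

\begin{lemma}\label{lem map}
Let $X$ be a DGA with $H_0X=\fp$ and $H_iX=0$ for $0<i<2n$. Then there is a map of DGAs $A\to X$.
\end{lemma}

\begin{proof}
The cycle $f(q_1)=p$ is a boundary because $H_0X=\fp$. For $2\leq k\leq n$, the cycle $f(q_k)$ is a boundary because $H_{2k-2}X=0$.
\end{proof}

\begin{definition}
A DGA $X$ \textbf{detects $q$} if there is a map of DGAs $f\colon A\to X$ for which $f(q)$ is not a boundary.
\end{definition}

The next lemma is an instance of the standard lifting property of cofibrant DGAs. For completeness we include the usual proof, which uses a mapping path object as in \cite{Brown}.

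\begin{lemma}\label{lem invariant}
Let $g\colon W\to X$ be a quasi-isomorphism of DGAs. Then $W$ detects $q$ if and only if $X$ does.
\end{lemma}

\begin{proof}
Assume first that $g$ is surjective, so that $\ker g$ is acyclic. It suffices to show that every map $f\colon A\to X$ lifts to a map $f'\colon A\to W$. Suppose that $f'$ is defined on $a_1,\dots,a_{k-1}$, and choose $u\in W_{2k-1}$ with $g(u)=f(a_k)$. The cycle $f'(q_k)-du$ lies in $\ker g$, so it equals $dv$ for some $v\in\ker g$ of degree $2k-1$. Put $f'(a_k)=u+v$.

For general $g$, define a DGA $N$ by $N_i=W_i\oplus X_{i+1}\oplus X_i$ and
\begin{align*}
d(u,h,v)&=(du,\ g(u)-v-dh,\ dv),\\
(u,h,v)(u',h',v')&=(uu',\ hv'+(-1)^{i}g(u)h',\ vv')
\end{align*}
for $(u,h,v)\in N_i$. The projections $W\leftarrow N\to X$ are surjective maps of DGAs. Up to a shift, their kernels are the mapping cones of $\mathrm{id}_X$ and of $g$, which are acyclic. So the first case applies to both projections.
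\end{proof}

\section{Proof of the classification results}\label{sec classification}

\subsection{Formality of the $2n$ Postnikov section}

\begin{proposition}\label{prop nonformal}
The DGA $A[2n]$ is not formal.
\end{proposition}

\begin{proof}
By Proposition \ref{prop homology}, the quotient map $A\to A[2n]$ shows that $A[2n]$ detects $q$. Suppose that $A[2n]$ is quasi-isomorphic to a DGA $F$ with zero differential. Then $F$ detects $q$ by Lemma \ref{lem invariant}. But $F\cong H_*(A[2n])$ is concentrated in even degrees. So every map $A\to F$ sends all the $a_k$, and hence $q$, to zero. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop formal}
Let $X$ be a non-negatively graded DGA with homology $\fp[x]/(x^m)$, where $|x|=2n$ and $2\leq m\leq\infty$. If some map of DGAs $f\colon A\to X$ sends $q$ to a boundary, then $X[2n]$ is formal.
\end{proposition}

\begin{proof}
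The $2n$-cycles of $X[2n]$ form the group $H_{2n}X=\fp x$, so we may regard $x$ as an element of $X[2n]$ with $px=0$. Likewise the $2n$-cycles of $A[2n]$ form the group $\fp q$, by Proposition \ref{prop homology}. This group is an ideal, because $A[2n]$ is $\Z$ in degree $0$ and vanishes above degree $2n$. The quotient DGA
\[K=A[2n]/\fp q\]
has homology $\fp$, concentrated in degree $0$. Let $\epsilon\colon K\to H_0K=\fp$ be the projection. Since $f(q)$ is a boundary, it is zero in $X[2n]$, and so $f$ induces a map $\bar f\colon K\to X[2n]$.

Extend $K$ to a DGA $K\oplus\fp x$, in which $x$ is a cycle of degree $2n$ whose product on either side with any element of positive degree is zero. The Leibniz rule holds because $dK_1=p\Z$ annihilates $x$. Consider the chain maps
\[\fp[x]/(x^2)\longleftarrow K\oplus\fp x\longrightarrow X[2n]\]
that send $x$ to $x$ and restrict on $K$ to $\epsilon$ and $\bar f$ respectively. They are multiplicative, since $K_0=\Z$ and both targets vanish above degree $2n$. They are quasi-isomorphisms, since the classes of $1$ and $x$ form an $\fp$-basis of the homology of each of the three DGAs.
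\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

We show that the DGA in question is $A$ when $m=\infty$, and is $A[r]$ with $r=2n(m-1)$ when $m$ is finite.

\begin{proof}
These DGAs have the required homology rings by Proposition \ref{prop homology}. Each has $2n$ Postnikov section $A[2n]$, which is not formal by Proposition \ref{prop nonformal}. This proves existence.

For uniqueness, let $X$ satisfy (1) and (2). We may assume that $X$ is non-negatively graded. Lemma \ref{lem map} gives a map $f\colon A\to X$, and $f(q)$ is not a boundary by Proposition \ref{prop formal}. So $f(q)$ represents $cx$ for some $c\in\fp^\times$, and $f(q^j)$ represents $c^jx^j$ for every $j$. If $m=\infty$, then $f$ is a quasi-isomorphism by Proposition \ref{prop homology}. If $m$ is finite, then $f$ is an isomorphism on homology in degrees at most $r$, and $X$ has no homology above degree $r$. Hence both maps in
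\[A[r]\longrightarrow X[r]\longleftarrow X\]
are quasi-isomorphisms.
\end{proof}

\subsection{Proof of Theorem \ref{thm hh}}

We use the standard two-term bimodule resolution of a free algebra.

\begin{proof}
Hochschild homology is understood in the derived sense, so we may replace $X$ by $A$. As $A$ is free over $\Z$, we must compute the homology of $A\otimes^{\mathbb{L}}_{A^e}\fp$, where $A^e=A\otimes A^{op}$.

Let $\Omega$ be the kernel of the multiplication $A\otimes A\to A$. As a graded bimodule, $\Omega$ is free on the elements $\delta_k=a_k\otimes1-1\otimes a_k$. To see this, fix a word $w$ of length $\ell$ in the generators, and consider the span of the $\ell+1$ tensors of words $u\otimes v$ with $uv=w$. The kernel of multiplication on this span has as a basis the $\ell$ differences of consecutive tensors. These are the elements $u\delta_kv$ with $ua_kv=w$.

The mapping cone $R$ of $\Omega\to A\otimes A$ is therefore a resolution of $A$ that is free, as a graded bimodule, on one generator in each of the degrees $0,2,\dots,2n$. Since $A$ is non-negatively graded, the boundary of each generator involves only generators of lower degree. Thus $R$ is semifree, and $R\otimes_{A^e}\fp$ computes the derived tensor product. This complex is $\fp$ in degrees $0,2,\dots,2n$ and zero elsewhere, so it equals its own homology.
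\end{proof}

\section{The homology calculation}\label{sec homology}

\begin{proof}[Proof of Proposition \ref{prop homology}]
The words in $a_1,\dots,a_n$ form a $\Z$-basis of $A$. Sorted by their first letters, they are
\[1,\qquad a_1,\qquad a_kw\quad(2\leq k\leq n),\qquad a_1a_{k-1}w\quad(2\leq k\leq n+1),\]
where $w$ runs over all words, including the empty one. The difference
\[q_kw-a_1a_{k-1}w=\sum_{i=2}^{k-1}a_ia_{k-i}w\]
is a sum of words of the third kind. So we still have a basis after replacing each $a_1a_{k-1}w$ by $q_kw$. Hence left multiplication by each of $q_2,\dots,q_{n+1}$ is injective, and
\begin{equation}\label{eq splitting}
A=(\Z\oplus\Z a_1)\ \oplus\ \bigoplus_{k=2}^n(a_kA\oplus q_kA)\ \oplus\ qA.
\end{equation}
This is a direct sum of chain complexes, because
\[da_1=p,\qquad d(a_ku+q_kv)=-a_k\,du+q_k(u+dv),\qquad d(qv)=q\,dv.\]

The first summand of \eqref{eq splitting} has homology $\fp$, generated by the class of $1$. Each middle summand is acyclic: if $a_ku+q_kv$ is a cycle, then $u=-dv$, and the cycle equals $d(a_kv)$. Left multiplication by $q$ identifies the last summand with $A$, shifted up by $2n$.

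Write $x$ for the class of $q$. We have shown that left multiplication by $x$ is injective on $H_*A$ and that
\[H_*A=\fp\cdot1\ \oplus\ x\cdot H_*A.\]
Since $H_*A$ vanishes in negative degrees, induction on the degree shows that $1,x,x^2,\dots$ is an $\fp$-basis of $H_*A$.
\end{proof}

\end{document}
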